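\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Ent}{\mathbf{Ent}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bY}{\bm{Y}}

\title{Short Proofs of Sampling and Identity-Testing\\ for Mixtures of ATE Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
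Gay, He, Kocurek, and O'Donnell~\cite{GHKO} proved a sampling theorem and an identity-testing theorem for mixtures of distributions satisfying \emph{approximate tensorization of entropy} (ATE). We give short, self-contained proofs.
\begin{enumerate}
\item For a mixture of $k$ components, Glauber dynamics started from $O((k+\log(1/\delta))/\eps)$ samples quickly reaches KL-divergence $\eps$, with probability $1-\delta$. The original proof rests on a concentration theorem of Agrawal. We replace it by the fact that one likelihood ratio, that of a P\'olya urn, has mean $1$.
\item Such mixtures can be identity-tested efficiently with coordinate conditional samples. We repeat a constant-error test until acceptances outnumber rejections. This removes the random thresholds and the error amplification from the original algorithm, and it saves a logarithmic factor.
\end{enumerate}
\end{abstract}

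\section{Introduction}

\subsection{Local-to-Global Inequalities for Entropy}

Let $\mu$ be a distribution on $\Sigma^n$, where $2\le|\Sigma|<\infty$. The \emph{line} $x_{\setminus i}$ consists of the points that agree with $x$ outside coordinate $i$, and $\mu|_{x_{\setminus i}}$ is $\mu$ conditioned on this line. Logarithms are natural. For a distribution $q$ and a function $f\ge0$, put
\[
\Ent_q[f]=\E_q[f\log f]-\E_q[f]\log\E_q[f],
\qquad
\Cov_q[f,\log f]=\tfrac12\E_{\bm y,\bm z\sim q}[\psi(f(\bm y),f(\bm z))].
\]
Here $\psi(u,v)=(u-v)\log(u/v)\in[0,\infty]$, with $\psi(0,0)=0$.

\begin{definition}
Define
\[
\calL_\mu[f]=\sum_{i=1}^n\E_{\bx\sim\mu}\Ent_{\mu|_{\bx_{\setminus i}}}[f],
\qquad
\calE_\mu[f]=\frac1n\sum_{i=1}^n\E_{\bx\sim\mu}\Cov_{\mu|_{\bx_{\setminus i}}}[f,\log f].
\]
We say that $\mu$ satisfies \emph{$c^*$-ATE}, where $c^*\ge1$, if $\Ent_\mu[f]\le c^*\calL_\mu[f]$ for all $f\ge0$. It satisfies a \emph{modified log-Sobolev inequality (MLSI)} with constant $c$ if $\Ent_\mu[f]\le c\,\calE_\mu[f]$ for all $f\ge0$.
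\end{definition}

\paragraph{Sampling.} A step of the Glauber dynamics $P$ picks a uniform $i\in[n]$ and replaces $x$ by a sample from $\mu|_{x_{\setminus i}}$. The chain is reversible for $\mu$. Its continuous-time version is $P_t=e^{t(P-I)}$, and $P_t\pi$ denotes the law at time $t$ of the chain started from $\pi$. Either inequality above implies fast mixing from every starting point; see~\cite{CMT}.

\paragraph{Identity-Testing.} A tester knows $\mu$ and must distinguish $\pi=\mu$ from $\KL{\pi}{\mu}\ge\eps$. It may draw from $\pi$ (the General Oracle) and from any $\pi|_{x_{\setminus i}}$ (the Coordinate Oracle). Call $\mu$ \emph{$\eta$-balanced} if it has full support and each $\mu|_{x_{\setminus i}}$ gives every point of its line probability at least $\eta$. Blanca, Chen, \v{S}tefankovi\v{c}, and Vigoda~\cite{BCSV} gave efficient testers for balanced ATE distributions.

\subsection{Mixtures and Our Results}

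Throughout, $\mu=\sum_{a=1}^k\rho(a)\mu_a$ is a mixture with $\rho^*=\min_a\rho(a)>0$, and $\mu_{\min}$ is the least nonzero value of $\mu$.

\begin{theorem}\label{thm:sampling}
Let $\bm\pi$ be the empirical distribution of $m$ independent samples from $\mu$. For any $t>0$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\KL{P_t\bm\pi}{\mu}\le K\left(e^{-t/\tau}\log\frac1{\mu_{\min}}+\frac4m\log\frac{2^k}{\delta}\right)
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] Each $\mu_a$ satisfies $c^*$-ATE. Here $\tau=c^*n$ and $K=1$.
\item[(b)] Each $\mu_a$ satisfies an MLSI with constant $c$, and $|\Sigma|=2$. Here $\tau=c$ and $K=1$.
\item[(c)] Each $\mu_a$ satisfies an MLSI with constant $c$. Here $\tau=8c\log(2en)$ and $K=36$.
\end{enumerate}
The bound is at most $\eps$ once $m\ge 8K(k+\log(1/\delta))/\eps$ and $t\ge\tau\big(\log\log(1/\mu_{\min})+\log(2K/\eps)\big)$.
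\end{theorem}

Case (a) is the sampling theorem in the introduction of~\cite{GHKO}. The formal version in their Section~3 assumes an MLSI with constant $c$ and allows $\tau=O(cn)$, so it follows from (c). (Their normalization of $\calE_\mu$ differs from ours by a factor of $2$.)

\begin{remark}
A parenthesis in the introduction of~\cite{GHKO} also indicates that an MLSI with constant of order $c^*n$ can replace $c^*$-ATE at no cost in time. For $|\Sigma|=2$ this is (b). For larger alphabets we obtain it only up to the factor $\log(2en)$, and we do not know whether that factor is necessary. The argument of~\cite{GHKO} does not remove it: their comparison of Dirichlet forms uses a formula for two-point lines, and the comparison is false for $|\Sigma|=3$ (Remark~\ref{rem:three}).
\end{remark}

\begin{theorem}\label{thm:testing}
Suppose that each $\mu_a$ satisfies $c^*$-ATE and that $\mu$ is $\eta$-balanced. Let $T=\lceil 8c^*n\log(e/\eta)/\eps\rceil$. There is an identity-tester for $\mu$ with error probability at most $0.2$ that makes
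\[
O\Big(\sqrt{|\Sigma|}\cdot T\log(eT)\Big)+O\Big(\sqrt k\cdot\log(e/\rho^*)/\eps\Big)
\]
calls to the two oracles.
\end{theorem}

In the nontrivial range $\eps\le n\log(1/\eta)$, this is the bound of~\cite{GHKO} with the product $\log^2(c^*n/\eps)\cdot\log\log(1/\eta)$ improved to the sum $\log(c^*n/\eps)+\log\log(1/\eta)$. As usual, logarithms in such bounds are read as being at least $1$.

\subsection{Related Work in Sampling}

Data-based initialization for mixtures was analyzed by Koehler, Lee, and Vuong~\cite{KLV} and by Huang, Mohanty, Rajaraman, and Wu~\cite{HMRW}. We keep the outline of~\cite{GHKO}, which builds on~\cite{HMRW}: split the entropy by the chain rule, integrate along the dynamics, and use convexity to reduce to the empirical distribution of $m$ independent component labels.

The optimal sample complexity comes from an exponential moment bound for the KL-divergence of that empirical distribution. In~\cite{GHKO} this is imported from Agrawal~\cite{Agr}, who reduces the multinomial to the binomial and treats the latter through a polynomial identity. Guo and Richardson~\cite{GR} extend the identity to all $k$. Their bounds are sharper than sampling requires. By giving up a constant in the exponent, we get a pointwise argument with no induction and no such identity (Lemma~\ref{lem:urn}). It is an instance of the method of mixtures~\cite{Rob}, with a Dirichlet prior as in~\cite{KT}. A fixed prior would lose a factor $\log m$. We avoid the loss by centering the prior near $\rho$ and giving it total weight $m+k$.

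For case (c) we borrow from Tikhomirov and Youssef~\cite{TY} the idea that $\psi$ obeys an approximate triangle inequality on suitably regular functions.

\subsection{Related Work in Testing}

Testing random lines is due to~\cite{BCSV}. The additional test of the posterior weights, and the use of a query budget, are from~\cite{GHKO}. Our schedule of thresholds is a form of Levin's work investment strategy (see~\cite{Gol}), and biased random walks are a familiar substitute for majority votes in noisy computation~\cite{FRPU}.

On small domains, \cite{GHKO} combine the Hellinger tester of~\cite{DKW} with an inequality between Hellinger distance and KL-divergence. We use a $\chi^2$-type statistic in the spirit of~\cite{ADK,DKW,BOW} and analyze it directly.

\section{The Chain Rule with Labels}\label{sec:chain}

Let $\rho_x(a)=\rho(a)\mu_a(x)/\mu(x)$ be the posterior distribution of the component, or \emph{label}, of a point $x$. For a distribution $\nu\ll\mu$, let $\rho_\nu=\E_{\bx\sim\nu}[\rho_{\bx}]$. The next lemma collects facts from~\cite{GHKO}. They are immediate if the label is treated as one more coordinate.

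\begin{lemma}\label{lem:chain}
If $f=\nu/\mu$, then
\[
\KL{\nu}{\mu}=\sum_a\rho(a)\Ent_{\mu_a}[f]+\KL{\rho_\nu}{\rho}
\qquad\text{and}\qquad
\sum_a\rho(a)\calL_{\mu_a}[f]\le\calL_\mu[f].
\]
\end{lemma}

\begin{proof}
Draw $\ba\sim\rho$ and $\bx\sim\mu_{\ba}$. For a function $\bm z$ of $(\ba,\bx)$, let $h(\bm z)=\Ent[\E[f(\bx)\mid\bm z]]$. By the definition of $\Ent$, the difference $h(\bx)-h(\bm z)$ is the expected entropy of $f(\bx)$ conditioned on $\bm z$. Taking $\bm z=\ba$ gives the identity, since $\E_{\mu_a}[f]=\rho_\nu(a)/\rho(a)$. The inequality is the sum over $i$ of
$h(\bx)-h(\ba,\bx_{\setminus i})\le h(\bx)-h(\bx_{\setminus i})$,
which holds by Jensen's inequality.
\end{proof}

Consequently, if the components satisfy $c^*$-ATE, then
\begin{equation}\label{eq:ate}
\KL{\nu}{\mu}\le c^*\calL_\mu[\nu/\mu]+\KL{\rho_\nu}{\rho}.
\end{equation}
In cases (a) and (b) of Theorem~\ref{thm:sampling} we also have
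\begin{equation}\label{eq:mlsi}
\KL{\nu}{\mu}\le\tau\,\calE_\mu[\nu/\mu]+\KL{\rho_\nu}{\rho}.
\end{equation}
In case (a) this follows from \eqref{eq:ate}, because $\E_q\log f\le\log\E_qf$ gives $\Ent_q[f]\le\Cov_q[f,\log f]$. In case (b), a line $\{x,y\}$ contributes $\frac1n\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}\psi(f(x),f(y))$ to $\calE_\mu[f]$. As in~\cite{GHKO}, this is concave in $\mu$, so $\sum_a\rho(a)\calE_{\mu_a}[f]\le\calE_\mu[f]$. Now apply each component's MLSI in Lemma~\ref{lem:chain}.

\section{Sampling via a P\'olya Urn}\label{sec:sampling}

To use \eqref{eq:mlsi} we must control its last term. We begin with the situation in which the labels are observed.

\begin{lemma}\label{lem:urn}
If $\bp$ is the empirical distribution of $m$ independent samples from $\rho$, then
\[
\E\exp\Big(\frac m4\KL{\bp}{\rho}\Big)\le2^k.
\]
\end{lemma}

\begin{proof}
Start an urn with weight $m\rho(a)+1$ on each color $a$. Draw $m$ times with probabilities proportional to the weights, each time adding $1$ to the weight of the color drawn. For a sequence with empirical distribution $p$, the ratio $W$ of its urn probability to its probability under $\rho^{\otimes m}$ satisfies
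\begin{align*}
\log W&=\sum_{a}\sum_{j=1}^{mp(a)}\log\Big(1+\frac{j}{m\rho(a)}\Big)-\sum_{j=0}^{m-1}\log\Big(1+\frac{j+k}{m}\Big)\\
&\ge m\int_0^1\Big[\sum_a p(a)\log\Big(1+u\,\frac{p(a)}{\rho(a)}\Big)-\log\Big(1+u+\frac km\Big)\Big]\,du\\
&\ge\int_0^1\frac{um\KL{p}{\rho}-k}{1+u}\,du
\;=\;(1-\log2)\,m\KL{p}{\rho}-k\log2.
\end{align*}
The first inequality compares sums of increasing functions with integrals. The second is concavity of the logarithm, in the forms
\[
\log(1+ur)\ge\log(1+u)+\frac{u\log r}{1+u},
\qquad
\log\Big(1+u+\frac km\Big)\le\log(1+u)+\frac{k/m}{1+u}.
\]
The lemma follows because $W$ has mean $1$ under $\rho^{\otimes m}$ and $1-\log2>1/4$.
\end{proof}

In the next lemma, $R$ is the identity except in case (c).

\begin{lemma}\label{lem:flow}
Let $R$ be a Markov kernel preserving $\mu$, and let $\nu_s=P_sR\bm\pi$. Suppose that \eqref{eq:mlsi} holds for $\nu=\nu_s$, for all $s>0$ and all values of the data. Then for any $t>0$, with probability at least $1-\delta$,
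\[
\KL{\nu_t}{\mu}\le e^{-t/\tau}\log\frac1{\mu_{\min}}+\frac4m\log\frac{2^k}{\delta}.
\]
\end{lemma}

\begin{proof}
Write $f_s=\nu_s/\mu$ and $D(s)=\KL{\nu_s}{\mu}$. On each communicating class, $f_s$ is either positive for all $s>0$ or always zero. So we may differentiate, and reversibility gives
\[
D'(s)=\E_\mu[(Pf_s-f_s)\log f_s]=-\calE_\mu[f_s].
\]
Thus \eqref{eq:mlsi} reads $\tau D'(s)+D(s)\le\KL{\rho_{\nu_s}}{\rho}$. Multiplying by $e^{s/\tau}$ and integrating yields
\[
D(t)\le e^{-t/\tau}\log(1/\mu_{\min})+\bY,
\qquad\text{where}\quad \bY=\E_{\bs}\KL{\rho_{\nu_{\bs}}}{\rho}
\]
and $\bs\in[0,t]$ is independent of the data, with density proportional to $e^{s/\tau}$.

Move the $m$ data points independently by $R$ and then $P_{\bs}$. Give each endpoint $y$ a label drawn from $\rho_y$, and let $\bp$ be the empirical distribution of the labels. Given $\bs$ and the data, $\bp$ has mean $\rho_{\nu_{\bs}}$, so convexity gives $\bY\le\E[\KL{\bp}{\rho}\mid\text{data}]$. Given $\bs$ alone, the labels are independent samples from $\rho$, because $\mu$ is stationary. Jensen's inequality and Lemma~\ref{lem:urn} therefore give $\E e^{m\bY/4}\le2^k$. Markov's inequality finishes the proof.
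\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
In cases (a) and (b), inequality \eqref{eq:mlsi} holds for every $\nu\ll\mu$, so we apply Lemma~\ref{lem:flow} with $R=I$. Case (c) uses a different $R$, given in Appendix~\ref{app:large}.
\end{proof}

\section{Identity-Testing via a Random Walk}\label{sec:testing}

\paragraph{Proof Overview.} By \eqref{eq:ate}, a distribution far from $\mu$ either has the wrong label distribution or differs from $\mu$ on an average line. One test on $[k]$ detects the first possibility. For the second, we run a procedure that halts quickly if $\pi=\mu$ and is likely to run forever if the lines differ. We reject when it takes too long.

The subroutine is the following constant-error test, which we analyze in Appendix~\ref{app:test}.

\begin{lemma}\label{lem:test}
Let $q$ be a known distribution on $d$ points, each of probability at least $\eta$, and let $\theta>0$. There is a test $\textsc{KL-Test}(p,q,\theta)$ that draws at most $1000\sqrt d\log(e/\eta)/\theta$ samples from $p$. It accepts with probability at least $0.9$ if $p=q$, and rejects with probability at least $0.9$ if $\KL{p}{q}\ge\theta$.
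\end{lemma}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1.} Let $\ell=\log(e/\eta)$ and $T=\lceil8c^*n\ell/\eps\rceil$.
\begin{enumerate}
\item For rounds $j=1,\dots,T$, draw $\bx\sim\pi$ and a uniform $\bm i\in[n]$. Repeat
\[
\textsc{KL-Test}\big(\pi|_{\bx_{\setminus\bm i}},\ \mu|_{\bx_{\setminus\bm i}},\ j\ell/T\big)
\]
with fresh samples until the round has more acceptances than rejections. Stop and reject if this step needs more than $20000\sqrt{|\Sigma|}\,T\log(eT)$ oracle calls in total.
\item Return the verdict of $\textsc{KL-Test}(\rho_\pi,\rho,\eps/2)$. To sample from $\rho_\pi$, draw $\bx\sim\pi$ and then draw a label from $\rho_{\bx}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
The number of calls is bounded by the budget and Lemma~\ref{lem:test}. Consider Step~1 without its budget. Within a round, rejections minus acceptances form a random walk, started at $0$ and stopped at $-1$. Let $r$ be its probability of stepping up. If $r\le0.1$, its expected duration is $1/(1-2r)\le1.25$. If $r\ge0.9$, it stops with probability $(1-r)/r\le1/9$.

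Suppose that $\pi=\mu$. The expected number of calls in Step~1 is at most
\[
\sum_{j=1}^T\Big(1+1250\sqrt{|\Sigma|}\,T/j\Big)\le2000\sqrt{|\Sigma|}\,T\log(eT).
\]
So the budget is exceeded with probability at most $0.1$. Step~2 also rejects with probability at most $0.1$.

Suppose that $\KL{\pi}{\mu}\ge\eps$. If $\KL{\rho_\pi}{\rho}\ge\eps/2$, then Step~2 rejects with probability at least $0.9$. Otherwise, let $\bY=\KL{\pi|_{\bx_{\setminus\bm i}}}{\mu|_{\bx_{\setminus\bm i}}}\in[0,\ell]$, with $(\bx,\bm i)$ drawn as in Step~1. On a line $S$, the function $\pi/\mu$ is $\pi(S)/\mu(S)$ times the density $\pi|_S/\mu|_S$. Since $\Ent$ is homogeneous, \eqref{eq:ate} gives
\[
\E\bY=\frac1n\calL_\mu[\pi/\mu]\ge\frac{\eps}{2c^*n},
\qquad\text{so}\qquad
\sum_{j=1}^T\Pr[\bY\ge j\ell/T]=\E\lfloor T\bY/\ell\rfloor\ge3.
\]
Think of the $T$ independent lines as drawn in advance. With probability at least $1-e^{-3}$, some round has divergence at least its threshold. The first such round never ends with probability at least $8/9$. Hence the budget is exceeded with probability at least $\frac89(1-e^{-3})>0.8$.
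\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:sampling}(c)}\label{app:large}

\begin{remark}\label{rem:three}
The comparison $\sum_a\rho(a)\calE_{\mu_a}[f]\le\calE_\mu[f]$ fails on three letters, even up to a constant. Take $n=1$, let $\mu_1$ be uniform on $\{1,2\}$, let $\mu_2$ be the point mass at $3$, and set $\rho(1)=1/L$. For $f=(1,e^{-L},1/L)$, the left side tends to $1/4$ as $L\to\infty$, while the right side is $O((\log L)/L)$.
\end{remark}

We recover the comparison, up to a logarithm, by smoothing the density first.

\begin{proof}[Proof of Theorem~\ref{thm:sampling}(c)]
Let $R=\sum_{j\ge0}2^{-j-1}P^j$, which commutes with $P_s$. We work on the support of $\mu$. The densities $f$ of $P_s\bm\pi$ and $g=Rf$ of $\nu_s=P_sR\bm\pi$ satisfy
\begin{equation}\label{eq:resolvent}
2g=f+Pg.
\end{equation}
Put $\Lambda=\log(2en)$ and $\Psi(z)=|z|\log(1+|z|)$.

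\emph{Comparing the forms.} For $u\ge1/(2n)$ we have
\[
\log(1+|u-1|)\le|\log u|\le2\Lambda\log(1+|u-1|).
\]
This is clear for $u\ge1$. For $u<1$, use $1-u\le|\log u|\le(1+|\log u|)(1-u)$, together with $z/2\le\log(1+z)\le z$ for $z=1-u$. So if $u,v\ge1/(2n)$ and $|u-1|\ge|v-1|$, then
\begin{equation}\label{eq:triangle}
\psi(u,v)\le2|u-1|\cdot4\Lambda\log(1+|u-1|)\le8\Lambda\big(\psi(u,1)+\psi(v,1)\big).
\end{equation}
Fix a line $S$ on which $g$ is not identically zero, and let $\tilde g=g/\E_{\mu|_S}[g]$. By \eqref{eq:resolvent}, $g\ge Pg/2$, so $\tilde g\ge1/(2n)$ on $S$. Hence \eqref{eq:triangle} gives
\[
\Cov_{\mu_a|_S}[\tilde g,\log\tilde g]\le8\Lambda\E_{\mu_a|_S}[\psi(\tilde g,1)].
\]
Average over $a$ with weights $\rho(a)\mu_a(S)/\mu(S)$. The right side becomes $8\Lambda\Cov_{\mu|_S}[\tilde g,\log\tilde g]$. Rescaling to $g$ and summing over lines gives $\sum_a\rho(a)\calE_{\mu_a}[g]\le8\Lambda\calE_\mu[g]$. By Lemma~\ref{lem:chain} and the MLSIs, $\nu_s$ satisfies \eqref{eq:mlsi} with $\tau=8c\Lambda$. Thus Lemma~\ref{lem:flow} bounds $\Ent_\mu[g]$ at time $t$.

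\emph{Removing the smoothing.} Let $\Phi(u)=u\log u-u+1=\int_1^u\log v\,dv$, so that $\Ent_\mu[f]=\E_\mu\Phi(f)$ for any density $f$. We have
\[
\tfrac12\Psi(u-1)\le\int_0^{|u-1|}\log(1+z)\,dz\le\Phi(u)\le2\Psi(u-1).
\]
The last step uses $\Phi(u)\le(u-1)\log u$ for $u\ge1$ and $\Phi(u)\le(u-1)^2$ for $u\le1$. The function $\Psi$ is even and convex, and $\Psi(3z)\le9\Psi(z)$. By \eqref{eq:resolvent}, $\frac13(f-1)=\frac23(g-1)+\frac13P(1-g)$. Jensen's inequality and stationarity now give
\[
\Ent_\mu[f]\le2\E_\mu\Psi(f-1)\le18\E_\mu\Psi(g-1)\le36\Ent_\mu[g].\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}

\begin{proof}
Let $\ell=\log(e/\eta)$. Since $\KL{p}{q}\le\ell$, the test can accept outright if $\theta>\ell$. Otherwise put $\gamma=\theta/(2\ell)$. With vector operations taken entrywise, define
\[
r=\max(q,\gamma/d),\qquad v=(p-q)/\sqrt r,\qquad V=\|v\|_2^2.
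\]
Each term of $\KL{p}{q}=\sum_b\big(p_b\log(p_b/q_b)-p_b+q_b\big)$ is at most $(p_b-q_b)^2/q_b$. It is also at most $\ell|p_b-q_b|\le\ell(v_b^2+r_b)$. Use the first bound when $r_b=q_b$ and the second otherwise, to get $\KL{p}{q}\le\ell(V+\gamma)$. So it suffices to distinguish $V=0$ from $V\ge\gamma$.

Let $\bp_1,\bp_2$ be the empirical distributions of two independent batches of $s=\lceil200\sqrt d/\gamma\rceil$ samples. Note that $2s\le1000\sqrt d\,\ell/\theta$. Reject if
\[
\bm Z=\Big\langle\frac{\bp_1-q}{\sqrt r},\frac{\bp_2-q}{\sqrt r}\Big\rangle\ge\frac\gamma2.
\]
Each of the two vectors has mean $v$ and covariance matrix $C$, where $0\preceq C\preceq\operatorname{diag}(p/r)/s$. With $M=\max(V,\gamma)$, the Frobenius norm of $C$ satisfies
\[
\|C\|_F\le\frac{\|q/r\|_2+\|(p-q)/r\|_2}{s}\le\frac{\sqrt d+\sqrt{Vd/\gamma}}{s}\le\frac M{100}.
\]
By independence, $\E\bm Z=V$ and $\Var\bm Z=\|C\|_F^2+2v^{\top}Cv\le M^2/40$. In either case an error requires $|\bm Z-V|\ge M/2$, which has probability at most $0.1$ by Chebyshev's inequality.
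\end{proof}

\end{document}
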